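\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Every Tree Is Logarithmically Close to a Tree Determined by Its Chromatic Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley asked whether every tree is determined by its chromatic symmetric function. We prove that this is true up to logarithmically many vertices: every tree on $n$ vertices becomes determined by its chromatic symmetric function when at most $12\log_2 n+11$ suitably arranged vertices are attached at a single vertex. For trees with no vertex of degree two or three, a class to which Stanley's question is known to reduce, one new leaf is enough.
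\end{abstract}

\section{Introduction}

In 1995 Stanley \cite{stanley} associated to each graph $G$ its chromatic symmetric function
$$
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
$$
a sum over the proper colorings $\kappa$ of $G$. Call a tree $T$ \emph{determined} if every tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$. The tree isomorphism conjecture, which grew out of a question in \cite{stanley}, asserts that all trees are determined. It is known for trees with at most $29$ vertices \cite{heil}, spiders \cite{mmw}, caterpillars \cite{az,loebl}, trees with two vertices of degree at least three \cite{wyz}, trees of diameter at most five \cite{got}, and certain trees whose internal vertices can be told apart by their numbers of leaves \cite{awan,got2,zeng}.

Each of these results restricts the shape of the whole tree. In this paper we prove a result that applies to all trees:
\begin{quote}
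\emph{Every tree on $n$ vertices is a subtree of a determined tree on at most $n+12\log_2n+11$ vertices.}
\end{quote}
The larger tree is easy to describe. Choose a vertex with the most leaf neighbors, and attach to it $2c+2$ new leaves and a rooted tree $C$ on $c$ vertices. We show that at most $n^4$ of the exponentially many choices of $C$ can fail to give a determined tree. For comparison, the best bound that we can extract from the results above is quadratic in $n$, and is obtained by giving different numbers of leaves to the different vertices \cite{got2}. We do not prove the conjecture itself, which is the statement that no vertices need to be added.

Our starting point is that \emph{rooted} trees are easy to reconstruct. The rooted version of $X_T$ is a product of irreducible polynomials, one for each branch at the root, so it suffices to factor and recurse. We show that if part of the structure at a vertex $v$ is known, then $X_T$ determines this rooted product at $v$ modulo an explicit ideal. Modulo the ideal the factors may split, and this is exactly what happens for the pair of weighted paths with equal chromatic symmetric functions discussed by Crew and Spirkl \cite[Section 5.4]{cs}. We deal with this in two ways. For the given tree, a quantitative Bertini--Noether argument shows that the factors stay irreducible for most $C$. That argument says nothing about a competing tree $T'$, which may depend on $C$. We control $T'$ instead by positivity.

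Several ingredients come from earlier work. We use the vertex-weighted chromatic symmetric function of \cite{cs}, which on trees is equivalent to the $W$-polynomial of Noble and Welsh \cite{noble}. Discarding the terms that contain $p_1$ and absorbing leaves into weights was used for caterpillars by Aliste-Prieto and Zamora \cite{az}; see also \cite{ot}. The rooted polynomial and its factorization are due to Aliste-Prieto, de Mier and Zamora \cite{amz} and Pawlowski \cite{paw}. Reconstructing rooted trees by factoring goes back to Gordon and McMahon \cite{gm}, and Eisenstein's criterion has been used for that purpose in \cite{liu,lw}. Closest in spirit is the work of Loebl and Sereni \cite{loebl}, who transform arbitrary weighted trees into a family whose members the $W$-polynomial distinguishes from one another. Our modification has logarithmic size, and the resulting tree is distinguished from all trees.

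Section 2 fixes notation and recalls the results that we use. Section 3 shows how to recover a rooted polynomial from $X_T$ and studies its factors. The main theorem is proved in Section 4. In Section 5 we show that one new leaf suffices when there are no vertices of degree two or three, and we explain why the method stops short of the full conjecture.

\section{Background}

A \emph{weighted forest} is a forest $T$ with a positive integer weight $w(v)$ on each vertex. We write $w(S)$ for the total weight of a set or subgraph $S$, and we regard an unweighted forest as having all weights equal to $1$. A \emph{connected partition} of $T$ is a partition of its vertices into blocks that induce subtrees. The power-sum expansion of the weighted chromatic symmetric function \cite[Lemma 3]{cs}, which for unweighted graphs is \cite[Theorem 2.5]{stanley}, says that for a forest
$$
(-1)^{|V(T)|}X_{(T,w)}=\sum_{\pi}\prod_{P\in\pi}(-p_{w(P)}),
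$$
where $\pi$ runs over the connected partitions of $T$.

We will work modulo $p_1$. Put $y_1=0$ and $y_j=-p_j$ for $j\geq2$, and let $R=\Q[y_2,y_3,\dots]$, a polynomial ring. Define
$$
U_T=\sum_{\pi}\prod_{P\in\pi}y_{w(P)}\in R,\qquad U_\emptyset=1.
$$

The \emph{core} $T^\circ$ of an unweighted tree $T$ with at least three vertices is obtained by deleting the leaves and giving each remaining vertex weight one more than its number of leaf neighbors. Clearly $T^\circ$ determines $T$. A connected partition that separates a leaf from its neighbor contributes $0$ to $U_T$, so $U_T=U_{T^\circ}$. (This is also the deletion-contraction relation of \cite{cs}, applied to the leaf edges.) Thus
\begin{equation}\label{eq:core}
X_T=X_{T'}\quad\text{implies}\quad U_{T^\circ}=U_{(T')^\circ}.
\end{equation}

A weighted tree is \emph{reduced} if each vertex of degree at most one has weight at least $2$, and a rooted weighted tree is \emph{reduced} if each childless vertex has weight at least $2$. Cores are reduced, and a reduced tree remains reduced when a root is chosen. The \emph{branches} at a vertex $v$ of $T$ are the components of $T-v$, rooted at the neighbors of $v$. A \emph{limb} of a rooted tree is a vertex together with all its descendants, rooted at that vertex; it is \emph{proper} if it is not the whole tree. Branches and limbs of reduced trees are reduced. The \emph{top} of a subtree of a rooted tree is its vertex nearest to the root.

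Let $z$ be a new variable, and let $L:R[z]\to R$ be the $R$-linear map with $L(z^j)=y_{j+1}$. For a rooted weighted tree $B$ with root $v$, define
$$
F_B=\sum_S z^{w(S)}U_{B-S},\qquad H_B=\sum_{S\neq\emptyset}z^{w(S)-1}U_{B-S},
$$
where $S$ is either empty or a subtree containing $v$. We write $H_{T,v}$ for the polynomial $H$ of a tree $T$ rooted at $v$. If $B_1,\dots,B_r$ are the branches at the root of $B$, then
\begin{equation}\label{eq:rec}
H_B=z^{w(v)-1}F_{B_1}\cdots F_{B_r},\qquad F_B=U_B+zH_B,\qquad U_B=L(H_B).
\end{equation}
The first identity holds because $S$ is chosen independently in each branch, and the last follows by singling out the block that contains $v$. In particular,
\begin{equation}\label{eq:bal}
F_B(0)=\sum_{j\geq2}y_j\,[z^j]F_B ,
\end{equation}
where $[z^j]$ extracts the coefficient of $z^j$. Note that $F_B$ is monic in $z$ of degree $w(B)$, has nonnegative coefficients, and involves no $y_j$ with $j>w(B)$.

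The next lemma is a variant of the results of \cite[Section 3]{amz}, with the same proof.

\begin{lemma}\label{lem:rooted}
If $B$ is a reduced rooted tree, then $F_B$ is irreducible in $R[z]$, and $F_B$ determines $B$ among reduced rooted trees.
\end{lemma}

\begin{proof}
Let $b=w(B)\geq2$. Then $F_B-y_b$ does not involve $y_b$, so $F_B$ is irreducible. By \eqref{eq:rec}, factoring $F_B-F_B(0)$ gives the weight of the root and the polynomials $F_{B_i}$, and the second statement follows by induction.
\end{proof}

We also need an effective form of Emmy Noether's theorem that reducibility is an algebraic condition.

\begin{theorem}[Ruppert \cite{ruppert}]\label{thm:ruppert}
For each $b\geq2$ there are finitely many integer polynomials $\Psi$ of degree at most $b^2-1$, in the coefficients of a general bivariate polynomial of degree $b$, with the following property. A bivariate polynomial $f$ of total degree $b$ over an algebraically closed field of characteristic zero is reducible if and only if $\Psi(f)=0$ for every $\Psi$.
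\end{theorem}

\section{Recovering a Root from $X_T$}

\subsection{The Rooted Polynomial Modulo an Ideal}

Call $\phi\in R[z]$ \emph{admissible} if it is monic of some degree $M\geq1$ and involves no $y_j$ with $j>M$. Let $I_\phi$ be the ideal of $R$ generated by the elements $L(z^i\phi)$ for $i\geq0$, so that $L(\phi g)\in I_\phi$ for all $g\in R[z]$. The generator $L(z^i\phi)$ is $y_{M+i+1}$ plus a polynomial in the earlier variables. Hence
$$
R/I_\phi\cong\Q[y_2,\dots,y_M].
$$
Divisibility and irreducibility \emph{modulo $I_\phi$} will refer to the unique factorization domain $(R/I_\phi)[z]$. If $B$ is reduced and $w(B)\leq M$, then $F_B$ is unchanged in this ring and so is irreducible modulo $I_\phi$.

\begin{lemma}\label{lem:root}
Let $T$ and $T'$ be weighted trees with $U_T=U_{T'}$. If an admissible polynomial $\phi$ divides both $H_{T,v}$ and $H_{T',v'}$ in $R[z]$, then
$$
H_{T,v}\equiv H_{T',v'}\pmod{I_\phi}.
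$$
\end{lemma}

\begin{proof}
Write $H_{T,v}=\phi G$ and $H_{T',v'}=\phi G'$, and let $j>M=\deg\phi$. Since $\phi$ does not involve $y_j$, differentiating $U_T=L(\phi G)$ gives
$$
\frac{\partial U_T}{\partial y_j}=[z^{j-1}](\phi G)+L\Big(\phi\,\frac{\partial G}{\partial y_j}\Big)\equiv[z^{j-1}](\phi G)\pmod{I_\phi}.
$$
The same holds for $T'$. So modulo $I_\phi$ the polynomial $\phi(G-G')$ has degree less than $M$, and as $\phi$ is monic of degree $M$, it is zero.
\end{proof}

\subsection{Heavy Vertices}

The simplest admissible polynomial is $z^k$, whose ideal is
$$
J_k=I_{z^k}=(y_{k+1},y_{k+2},\dots).
$$
Modulo $J_k$, the polynomial $U_B$ enumerates, without cancellation, the connected partitions whose blocks have weights between $2$ and $k$. The following lemma produces such partitions.

\begin{lemma}\label{lem:complete}
Let $B$ be a reduced rooted tree, and let $\pi$ be a connected partition of $B$ whose blocks have weight less than $k$. Then $B$ has a connected partition with all block weights between $2$ and $k$, in which each block is either a block of $\pi$, or the union of two blocks of $\pi$ at least one of which has weight $1$.

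In particular, if every vertex of $B$ has weight less than $k$, then $U_B\notin J_k$.
\end{lemma}

\begin{proof}
Visit the blocks $\{u\}$ of weight $1$ in order of increasing distance from the root. Each such $u$ has a child, since $B$ is reduced. If $\{u\}$ has not yet been merged, merge it with the block of one of its children. That child is the top of its block, so the block has not been merged before. Hence every block takes part in at most one merge, and no block of weight $1$ remains. For the last statement, let $\pi$ be the partition into single vertices.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $T$ and $T'$ be reduced trees with $U_T=U_{T'}$, and let $m\geq1$. Suppose that a vertex $v$ of $T$ has weight $h\geq m+3$ and all other vertices have weight at most $m$. Then $T'$ has a vertex $v'$ of weight at least $h-1$, and all its other vertices have weight at most $m+1$.
\end{lemma}

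\begin{proof}
Every block containing $v$ has weight at least $h$, so $U_{T'}=U_T\in J_{h-1}$. By Lemma \ref{lem:complete}, $T'$ has a vertex $v'$ of weight at least $h-1$. Now $z^{m+1}$ divides both $H_{T,v}$ and $H_{T',v'}$, so by Lemma \ref{lem:root} they agree modulo $J_{m+1}$.

We compare their orders of vanishing at $z=0$, modulo $J_{m+1}$. Each branch $B$ at $v$ has $F_B(0)=U_B\notin J_{m+1}$, so the order for $T$ is exactly $h-1$. Suppose that a branch $B$ at $v'$ contains a vertex $u$ of weight at least $m+2$. Then $U_{B-S}\in J_{m+1}$ unless $u\in S$, so $F_B$ vanishes to order at least $m+2$. The order for $T'$ is then at least $(h-2)+(m+2)>h-1$, a contradiction.
\end{proof}

\subsection{Factorizations That Cannot Occur}

The polynomial $F_B$ can be reducible modulo $J_k$; an example is given in Section 5.2. However, positivity and the identity \eqref{eq:bal} exclude two kinds of factorization.

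\begin{lemma}\label{lem:small}
Let $B$ and $C$ be reduced rooted trees with $w(B)>w(C)=c$. Suppose that every vertex of $B$ has weight at most $m$, and let $k\geq m+c+1$. Then $F_C$ does not divide $F_B$ modulo $J_k$.
\end{lemma}

\begin{proof}
Work modulo $J_k$, and set $y_{c+1},\dots,y_k$ all equal to a new variable $s$. This does not change $F_C$. Call a subtree \emph{large} if its weight exceeds $c$. Then $F_B$ becomes a sum over \emph{configurations} $(S,\pi)$, where $S$ is empty or a subtree containing the root, and $\pi$ is a connected partition of $B-S$ with block weights between $2$ and $k$. A configuration contributes
$$
z^{w(S)}\,s^{\#\{\text{large blocks of }\pi\}}\prod_{P\in\pi,\ w(P)\leq c}y_{w(P)} .
$$
Let $\nu\geq1$ be the maximum number of pairwise disjoint large subtrees of $B$, and let $Q$ be the coefficient of $s^\nu$ in $F_B$. If $\pi$ has $\nu$ large blocks then $S$ is not large, so $Q$ has degree at most $c$ in $z$.

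Suppose that $F_C$ divides $F_B$. Since $F_C$ does not involve $s$, it divides $Q$, and comparing degrees gives $Q=qF_C$ with $q$ independent of $z$. By \eqref{eq:bal} for $C$,
\begin{equation}\label{eq:Q}
Q(0)-\sum_{j=2}^c y_j\,[z^j]Q=0.
\end{equation}
The term $Q(0)$ enumerates the configurations with $S=\emptyset$ and $\nu$ large blocks. For $2\leq j\leq c$, those in which the root lies in a block of weight $j$ contribute exactly $y_j[z^j]Q$, as we see by renaming that block $S$. So the left side of \eqref{eq:Q} enumerates those in which the root lies in a large block. To reach a contradiction it is enough to find one.

Take $\nu$ disjoint large subtrees, and choose one whose top is nearest to the root. The path from its top to the root meets none of the others, so we may enlarge it to contain the root. Now shrink each of the $\nu$ subtrees: start from its top, add its vertices one at a time while staying connected, and stop as soon as the weight exceeds $c$. The resulting subtrees are large, have weight at most $c+m<k$, and one of them contains the root. Together with the remaining single vertices they form a partition to which Lemma \ref{lem:complete} applies. In the partition given by that lemma the $\nu$ subtrees lie in different blocks. So it has exactly $\nu$ large blocks, and one of them contains the root.
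\end{proof}

\begin{lemma}\label{lem:merge}
Let $B$ be a reduced rooted tree whose vertices have weight less than $k$. If $A_1,\dots,A_r$ are rooted weighted trees and $F_B\equiv F_{A_1}\cdots F_{A_r}\pmod{J_k}$, then $r=1$.
\end{lemma}

\begin{proof}
Clearly $r\geq1$. Set $y_j=1$ for $2\leq j\leq k$ and $y_j=0$ for $j>k$, so that all the polynomials have nonnegative integer coefficients. Put $\lambda(f)=\sum_{j=2}^k[z^j]f$. Then \eqref{eq:bal} says that $\lambda(F_A)=F_A(0)$ for every rooted weighted tree $A$.

Let $u_i=F_{A_i}(0)$ and $u=F_B(0)=u_1\cdots u_r$. By Lemma \ref{lem:complete}, $u>0$. Expanding the product, and keeping only the terms in which exactly one factor contributes a positive power of $z$, we obtain
$$
u=\lambda(F_{A_1}\cdots F_{A_r})\geq\sum_{i=1}^r\lambda(F_{A_i})\prod_{j\neq i}u_j=ru .
$$
Hence $r=1$.
\end{proof}

\subsection{Irreducibility for Most Ideals}

We now replace $z^k$ by $z^kF_C$ and let $C$ vary. Each root of $F_C$ gives a specialization in which the variables $y_j$ eventually form a geometric progression with that root as its ratio, and only polynomially many ratios can make $F_B$ reducible.

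\begin{lemma}\label{lem:irred}
Let $B$ be a reduced rooted tree of weight $b$, and let $k\geq c\geq2$. There are at most $b^3$ reduced rooted trees $C$ of weight $c$ such that $F_B$ is reducible modulo $I_{z^kF_C}$.
\end{lemma}

\begin{proof}
If $b\leq c$ there are none, so assume $b>c$. Let $s$ and $t$ be new variables, and let $f$ be obtained from $F_B$ by substituting
\begin{equation}\label{eq:geom}
y_j=s\,t^{\,j-c-1}\qquad\text{for all }j>c .
\end{equation}
View $f$ as a polynomial in $z$ and $s$ with coefficients in $\Q[y_2,\dots,y_c,t]$. Every monomial $z^iy_{j_1}\cdots y_{j_r}$ of $F_B$ has $i+j_1+\dots+j_r=b$. Hence $f$ is monic of degree $b$ in $z$, has total degree $b$ in $z$ and $s$, and has coefficients of degree at most $b$ in $t$.

Let $f_0$ be the result of setting $y_2=\dots=y_c=0$ and $t=1$ in $f$. Each $y_j$ has now become $0$ or $s$, so $f_0\equiv z^b\pmod s$. In the term of $f_0$ free of $z$, the one-block partition contributes $s$ and every other partition contributes a multiple of $s^2$. By Eisenstein's criterion, $f_0$ is irreducible in $\mathbb{C}[z,s]$. So some polynomial $\Psi$ of Theorem \ref{thm:ruppert} has $\Psi(f_0)\neq0$. It follows that $\Psi(f)$ is a nonzero polynomial in $t$ over the field $K=\Q(y_2,\dots,y_c)$, of degree at most $b(b^2-1)$.

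For each $C$, choose a root $\xi_C$ of $F_C$ in an algebraic closure $\overline K$. By Lemma \ref{lem:rooted} and Gauss's lemma, the $F_C$ are distinct monic irreducible polynomials in $K[z]$, so the $\xi_C$ are distinct. Hence for all but at most $b^3$ trees $C$, the polynomial $\Psi(f)$ does not vanish at $t=\xi_C$. For such a $C$, the polynomial $f|_{t=\xi_C}$ is irreducible in $\overline K[z,s]$.

The substitution \eqref{eq:geom} with $t=\xi_C$ sends $L(z^{i+k}F_C)$ to $s\,\xi_C^{\,i+k-c}F_C(\xi_C)=0$ for every $i\geq0$. So it defines a homomorphism $R/I_{z^kF_C}\to\overline K[s]$. If the monic polynomial $F_B$ were reducible modulo $I_{z^kF_C}$, it would be a product of two monic polynomials of positive degree in $z$, and so would its image $f|_{t=\xi_C}$.
\end{proof}

\section{Attaching a Small Tree}

We first prove the main theorem for cores.

\begin{theorem}\label{thm:main}
Let $T$ be a reduced tree of total weight $n$, and let $v$ be a vertex of $T$. Let $m\geq c\geq2$ and $h\geq m+c+4$, and suppose that every vertex other than $v$ has weight at most $m$. For a reduced rooted tree $C$ of weight $c$, let $T_C$ be obtained from $T$ by changing the weight of $v$ to $h$ and joining $v$ to the root of $C$.

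Then for all but at most $n^4$ choices of $C$, every reduced tree $T'$ with $U_{T'}=U_{T_C}$ is isomorphic to $T_C$.
\end{theorem}

\begin{proof}
Put $k=m+c+2$, and root $T$ and $T_C$ at $v$. The tree $T$ has fewer than $n$ proper limbs, each of weight less than $n$. By Lemma \ref{lem:irred}, after discarding at most $n^4$ choices of $C$ we may assume that $F_B$ is irreducible modulo $I_\phi$, where $\phi=z^kF_C$, for each of these limbs $B$. The same holds for the limbs of $C$, since they have weight at most $c$. Thus
\begin{equation}\label{eq:good}
F_B\text{ is irreducible modulo }I_\phi\text{ for every proper limb }B\text{ of }T_C .
\end{equation}

Let $T'$ be reduced with $U_{T'}=U_{T_C}$. By Lemma \ref{lem:heavy}, $T'$ has a vertex $v'$ of weight at least $h-1\geq k+1$, and its other vertices have weight at most $m+1$. Root $T'$ at $v'$.

We first show that $C$ is a branch at $v'$. Both $H_{T_C,v}$ and $H_{T',v'}$ are divisible by $z^k$, so by Lemma \ref{lem:root} they agree modulo $J_k$. Modulo $J_k$, the polynomial $F_C$ is a prime factor of $H_{T_C,v}$ different from $z$. It therefore divides $F_B$ for some branch $B$ at $v'$, and $w(B)\geq c$. Lemma \ref{lem:small}, with $m+1$ in place of $m$, shows that $w(B)=c$. Then $F_B$ and $F_C$ are monic of the same degree and involve only $y_2,\dots,y_c$, so they are equal in $R[z]$. By Lemma \ref{lem:rooted}, $B\cong C$.

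Now $\phi$ divides both $H_{T_C,v}$ and $H_{T',v'}$, so a second application of Lemma \ref{lem:root} gives
$$
H_{T_C,v}\equiv H_{T',v'}\pmod{I_\phi}.
$$
To finish, we prove that whenever $A$ is a limb of $T_C$ and $A'$ is a limb of $T'$ with $H_A\equiv H_{A'}\pmod{I_\phi}$, the rooted weighted trees $A$ and $A'$ are isomorphic. We use induction on the number of vertices of $A$. Let the roots have weights $e$ and $e'$, and let the branches at the roots be $A_1,\dots,A_r$ and $A'_1,\dots,A'_{r'}$. Then
$$
z^{e-1}F_{A_1}\cdots F_{A_r}\equiv z^{e'-1}F_{A'_1}\cdots F_{A'_{r'}}\pmod{I_\phi}.
$$
Since $z^k$ divides $\phi$, we have $I_\phi\subseteq J_k$. All vertices of these branches have weight less than $k$, so by Lemma \ref{lem:complete} their polynomials have nonzero constant terms modulo $I_\phi$. Hence $e=e'$.

By \eqref{eq:good} and unique factorization, the polynomials $F_{A_i}$ can be split into groups whose products are congruent to the $F_{A'_j}$. These congruences also hold modulo $J_k$, so by Lemma \ref{lem:merge} each group has exactly one member. Thus $r=r'$, and after renumbering $F_{A_i}\equiv F_{A'_i}$ for each $i$. Removing the constant term and dividing by $z$ gives $H_{A_i}\equiv H_{A'_i}$. By induction $A_i\cong A'_i$ for each $i$, and so $A\cong A'$.
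\end{proof}

The result stated in the introduction follows.

\begin{cor}\label{cor:main}
Let $T$ be an unweighted tree on $n\geq3$ vertices, let $v$ be a vertex with the most leaf neighbors, and let $c\geq2$. Attach $2c+2$ new leaves to $v$, and join $v$ to the root of a rooted tree $C$ on $c$ vertices. For all but at most $n^4$ choices of $C$, the resulting tree is determined.

In particular, every tree on $n$ vertices is a subtree of a determined tree on at most $n+12\log_2n+11$ vertices.
\end{cor}

\begin{proof}
The vertex $v$ has the largest weight in $T^\circ$, say $w_0\geq2$. Put $m=\max(w_0,c)$ and $h=w_0+2c+2$, so that $h\geq m+c+4$. Absorbing each childless vertex into its parent is a bijection $C\mapsto C^\circ$ from rooted trees on $c$ vertices to reduced rooted trees of weight $c$. The core of the enlarged tree is the tree that Theorem \ref{thm:main} builds from $T^\circ$ and $C^\circ$. So the first statement follows from that theorem and \eqref{eq:core}.

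There are at least $2^{c-2}$ rooted trees on $c$ vertices. Indeed, a rooted tree with at least two vertices can be enlarged by adding a leaf at the root or a new root above it, and the result determines both the operation and the original tree. For $c=\lfloor4\log_2n\rfloor+3$ we have $2^{c-2}>n^4$, so some $C$ succeeds, and we have added $3c+2\leq12\log_2n+11$ vertices. Trees with at most two vertices are already determined.
\end{proof}

The same count shows that if $c\geq5\log_2n+2$, then a uniformly random $C$ succeeds with probability at least $1-1/n$, whatever the tree $T$ may be.

\section{Further Applications}

\subsection{Trees That Need Only One Leaf}

Orellana and Tomba \cite{ot} proved that for each fixed $j\geq1$, the tree isomorphism conjecture is equivalent to its restriction to trees in which every internal vertex has exactly $j$ leaf neighbors. Taking $j=4$, it suffices to prove the conjecture for trees with no vertex of degree two or three. On this class Lemma \ref{lem:root} can be combined with a single explicit specialization.

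\begin{theorem}\label{thm:one}
Every tree with no vertex of degree two or three can be turned into a determined tree by adding one leaf.
\end{theorem}

\begin{proof}
We may assume that the tree has $n\geq3$ vertices, and hence that $n\geq5$. A vertex $v$ of degree at most one in its core has at least three leaf neighbors. Attach a new leaf to one of these, and call the result $T$. Then $T^\circ$ has a leaf $u$ of weight $2$ adjacent to $v$, and $w(v)\geq3$.

Let $T'$ be a tree with $X_{T'}=X_T$. The chromatic symmetric function of a tree determines its degree sequence \cite{mmw}, so $T'$ has one vertex of degree two and none of degree three. The coefficient of $y_2y_{n-1}$ shows that some edge of $T'$ cuts off exactly two vertices. So the vertex of degree two is a leaf $u'$ of weight $2$ in $(T')^\circ$. Let $v'$ be its neighbor there, and root the two cores at $v$ and $v'$.

Define $\theta:R\to\Q[s]$ by $\theta(y_2)=-1$ and $\theta(y_j)=s$ for $j\geq3$, and apply $\theta$ to polynomials in $z$ coefficientwise. Let $B$ be a proper limb of either core, other than $u$ and $u'$. A vertex of $B$ with weight $j$ and $r$ children has degree $j+r$ in $T$ or $T'$, so $j+r\geq4$. In particular $w(B)\geq4$, and every vertex of degree one in $B$ has weight at least $3$. A connected partition of $B$ with more than one block has two blocks that contain such vertices, so
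\begin{equation}\label{eq:eis}
\theta(U_B)\equiv s\pmod{s^2}.
\end{equation}
By \eqref{eq:rec} and induction, $\theta(F_B)\equiv z^{w(B)}\pmod s$. Hence $\theta(F_B)$ is irreducible by Eisenstein's criterion. Also $[z]\theta(F_B)$ is divisible by $s^3$, because it is zero unless the root of $B$ has weight $1$, and then the root has at least three children.

Write $\theta(H_{(T')^\circ,v'})=(z^2-1)(g_0+g_1z+\cdots)$. The value of $\theta(L(z^j(z^2-1)))$ is $s$ for $j=0$, is $s+1$ for $j=1$, and is $0$ for $j\geq2$. Therefore
$$
\theta(U_{T'})=sg_0+(s+1)g_1 .
$$
The same computation gives $\theta(U_T)=0$, since $w(v)\geq3$. If $w(v')=2$, then $g_0=0$ and $g_1\neq0$ by \eqref{eq:eis}. If $w(v')=1$ and there are $r$ branches at $v'$ besides $u'$, then $sg_0$ vanishes to order exactly $r+1$ at $s=0$, while $g_1$ vanishes to order at least $r+2$. Both cases contradict $U_T=U_{T'}$, so $w(v')\geq3$.

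Thus $\phi=z^2(z^2+y_2)$ divides both $H_{T^\circ,v}$ and $H_{(T')^\circ,v'}$. Since $\theta$ vanishes on $I_\phi$, Lemma \ref{lem:root} shows that these two polynomials have the same image under $\theta$. Cancel the factor $z^2-1$. All the remaining branch polynomials, and those of all their limbs, are irreducible in $\Q[s,z]$ and have nonzero constant terms. Factoring and recursing as in Lemma \ref{lem:rooted} shows that the cores are isomorphic, and so $T\cong T'$.
\end{proof}

\subsection{Weighted Paths and the Limits of the Method}

The paths with weights $1,2,1,3,2$ and $1,3,2,1,2$ have the same chromatic symmetric function \cite{loebl}, \cite[Section 5.4]{cs}. This remains true when all weights are multiplied by an integer $N\geq2$, and then both paths are reduced.

Take $N=2$, and root each path at its vertex of weight $6$. Naming a branch by its sequence of weights, the branches are $(4)$ and $(2,4,2)$ in the first path, and $(2)$ and $(4,2,4)$ in the second. Modulo $J_5$ we have
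$$
F_{(2,4,2)}\equiv(z^2+y_2)(z^6+y_2y_4),\qquad F_{(4,2,4)}\equiv(z^4+y_4)(z^6+y_2y_4).
$$
Since $F_{(2)}=z^2+y_2$ and $F_{(4)}=z^4+y_4$, the two rooted polynomials agree, as Lemma \ref{lem:root} requires, but their irreducible factors are grouped into branches in different ways.

This example shows that Lemma \ref{lem:small} needs a lower bound on $k$. It also shows that a heavy vertex alone does not make a reduced tree recoverable from $U_T$: for general $N$, the heaviest vertex exceeds all others by a ninth of the total weight. Finally, the two paths are the cores of non-isomorphic caterpillars whose chromatic symmetric functions agree modulo $p_1$. Corollary \ref{cor:main} uses only the terms of $X_T$ that are free of $p_1$, so a proof of the full conjecture must use information that this argument discards.

\end{document}
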